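\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sign}{\operatorname{sign}}

\title[Non-smoothable surfaces in the 4-sphere]{Non-smoothable surfaces in the 4-sphere:\\ Euler numbers, stabilisations and knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

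\begin{document}

\begin{abstract}
We construct a non-smoothable surface in $S^4$ of non-orientable genus $h$ and normal Euler number $e$ for every pair allowed by the Whitney--Massey theorem with $|e|\geq \frac85(h+2)$. The number of stabilisations needed to smooth these surfaces is unbounded. We also show that, for every large odd $h$, locally flat surfaces of non-orientable genus $h$ realise strictly more knot groups than smooth ones.
\end{abstract}
\maketitle

\section{Introduction}

A locally flat surface in a smooth $4$-manifold is \emph{non-smoothable} if no topological isotopy carries it to a smooth surface. Homologically essential examples have been known since the 1980s, but examples in $S^4$ are recent. Conway and Galvin~\cite{CG} found one of each non-orientable genus $h\geq 9$, with knot group of order two, and so answered Question~4.32 of the K3 problem list~\cite{K3}.

Besides its genus, a non-orientable surface in $S^4$ has a normal Euler number $e$. By the Whitney--Massey theorem~\cite{Massey}, the pairs $(h,e)$ realised by smooth surfaces are those with $|e|\leq 2h$ and $e\equiv 2h \pmod 4$. We call these pairs \emph{admissible}. The surfaces of Conway and Galvin all have extremal Euler number $|e|=2h$, and they become unknotted after a single internal stabilisation. Here an \emph{internal stabilisation} is a connected sum with an unknotted torus, and an \emph{external stabilisation} is a connected sum of the ambient manifold with $S^2\times S^2$, away from the surface. Our main theorem shows that non-smoothability has neither limitation.

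\begin{theorem}\label{thm:Main}
For every admissible pair $(h,e)$ with $|e|\geq\frac85(h+2)$, there is a non-smoothable surface in $S^4$ of non-orientable genus $h$ and normal Euler number $e$. It remains non-smoothable after $g$ internal and $k$ external stabilisations whenever
\[
2g+4k\leq \tfrac58|e|-h-2.
\]
All of these surfaces have the same finite knot group.
\end{theorem}

The hypothesis holds for the extremal pairs with $h\geq 8$, and asymptotically for one fifth of all admissible pairs. The first non-extremal cases are $(18,\pm32)$. For $|e|=2h$ and $h\geq 24n+8$, the surface survives $n$ stabilisations of each kind simultaneously.

Our second result shows that the knot group and the genus alone can obstruct smoothability. This cannot happen for the group of order two, which is realised by the unknotted surfaces.

\begin{theorem}\label{thm:Groups}
Let $\varepsilon>0$. For every sufficiently large odd $h$, there is a locally flat surface in $S^4$ of non-orientable genus $h$ whose knot group is not the knot group of any smooth surface in $S^4$ of odd non-orientable genus at most $(\frac54-\varepsilon)h$.
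\end{theorem}

\subsection{Further context and comparisons}
Conway, Orson and Powell~\cite[Theorem A]{COP} proved that a surface with knot group $\Z_2$ and $|e|\neq 2h$ is unknotted. This explains the two limitations above, and shows that Theorem~\ref{thm:Main} requires a larger group.

Cha and Kim~\cite[Theorem D]{ChaKim} proved that every locally flat surface becomes smoothable after enough external stabilisations, and they proposed studying the least number required. Zhang~\cite{Zhang} showed that this number is unbounded for homologically essential surfaces in $\C P^2$, by comparing the surfaces of Lee and Wilczy\'nski~\cite{LW97} with a genus bound of $10/8$ type. Theorem~\ref{thm:Main} shows that it is already unbounded in $S^4$.

\subsection{Outline of the proof}
Conway and Galvin apply Donaldson's theorem to the double branched cover, which is definite only when $|e|=2h$. We use Furuta's theorem instead, and so we need a branched cover that is spin. Such a cover exists if the knot group is finite and the square of the meridian is central of order two. In that case Proposition~\ref{prop:Obstruction} shows that a smooth surface satisfies a stronger inequality than that of Whitney and Massey. Most of the paper is devoted to showing that locally flat surfaces do not.

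\begin{theorem}\label{thm:Precise}
There is a finite group $G$, and an element $\mu\in G$ whose square is central of order two, with the following property. For every admissible pair $(h,e)$ with $h\geq3$, there is a locally flat surface in $S^4$ of non-orientable genus $h$ and Euler number $e$, with knot group $G$ and meridian $\mu$.
\end{theorem}

As in~\cite{CG}, we first build the exterior stably and then use Freedman's work to remove the copies of $S^2\times S^2$. This scheme goes back to Hambleton--Kreck~\cite{HK88,HK93} and Lee--Wilczy\'nski~\cite{LW90,LW97}, as does the idea of looking for hyperbolic summands one prime at a time. Bohr~\cite{Bohr} and Lee--Li~\cite{LeeLi} applied Furuta's theorem to spin covers of non-spin manifolds, and finite covers were used to obstruct smoothability in~\cite{FHMT}. The new ingredients are a realisation theorem for finite knot groups (Theorem~\ref{thm:Realisation}) and a wreath product that satisfies its hypotheses.

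\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The hypothesis implies $h\geq8$. Let $F$ be the surface given by Theorem~\ref{thm:Precise}. After $g$ internal and $k$ external stabilisations, it is a surface of non-orientable genus $h+2g$ in $\#^k S^2\times S^2$. Its Euler number, knot group and meridian are unchanged. If it is smoothable, then Proposition~\ref{prop:Obstruction} gives $h+2g+4k+2>\frac58|e|$.
\end{proof}

\begin{remark}
The proof applies to every smooth structure on the ambient manifold. The $11/8$ conjecture would replace $\frac58$ and $\frac85$ by $\frac{11}{16}$ and $\frac{16}{11}$ in Theorem~\ref{thm:Main}. We do not reach all admissible pairs: the signatures we use are proportional to $e$, so the argument gives nothing when $|e|$ is small compared with $h$, or for orientable surfaces. In Theorem~\ref{thm:Groups}, the parity of the genus is what excludes $e=0$.
\end{remark}

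\subsection*{Organisation}
Section~\ref{sec:Covers} proves the smooth obstruction. Section~\ref{sec:Algebra} gives a criterion for a form over a finite group ring to contain a hyperbolic form. Section~\ref{sec:Realisation} proves the realisation theorem. Section~\ref{sec:Proof} proves Theorems~\ref{thm:Precise} and~\ref{thm:Groups}.

\subsection*{Conventions}
Surfaces are closed, connected and locally flat, and $4$-manifolds are compact and oriented. The \emph{knot group} is the fundamental group of the exterior, and $m$ denotes a meridian. We write $\Z_n$ for the cyclic group of order $n$ and $\widehat{\Z}_p$ for the $p$-adic integers. If $\mu$ is the image of $m$ in a group that acts on a finite-dimensional vector space $V$, then $\rho(V)$ denotes the rank of $1-\mu$ on $V$.

\section{Branched covers and the smooth obstruction}\label{sec:Covers}

In this section, $Z$ is a closed smooth simply-connected $4$-manifold with $\sigma(Z)=0$ and $b_2(Z)=2k$. We fix a smooth surface $F\subset Z$ of non-orientable genus $h$ and Euler number $e$, with exterior $X$. We also fix an epimorphism $\varphi\colon\pi_1(X)\to\Gamma$ onto a finite group and set $\mu:=\varphi(m)$.

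Let $M\to Z$ be the associated regular branched cover. It is a smooth manifold with a smooth $\Gamma$-action. For a unitary representation $V$ of $\Gamma$, let $\chi_V$ be the Euler characteristic of $\Hom_\Gamma(V,H_*(M;\C))$, and let $\sigma_V$ be the signature of the hermitian intersection form on $\Hom_\Gamma(V,H_2(M;\C))$. For the regular representation, these are $\chi(M)$ and $\sigma(M)$.

\begin{lemma}\label{lem:Signature}
If the eigenvalues of $\mu$ on $V$ are $\exp(2\pi i a_j)$ with $0\leq a_j<1$, then
\[
\chi_V=(2+2k)\dim V-(2-h)\rho(V)
\qquad\text{and}\qquad
\sigma_V=-2e\sum_j a_j(1-a_j).
\]
\end{lemma}
\begin{proof}
Cells of $M$ lying over $Z\setminus F$ have trivial stabiliser, and those lying over $F$ have stabiliser conjugate to $\langle\mu\rangle$. Hence $\chi_V=(\chi(Z)-\chi(F))\dim V+\chi(F)\dim V^\mu$, which is the first formula.

Let $n$ be the order of $\mu$. An element $\gamma\neq1$ has no isolated fixed points. The $G$-signature theorem~\cite{AS,Gordon} therefore gives $\sign(\gamma,M)=\sum_C e(C)\csc^2(\theta_C/2)$, where $C$ runs over the surfaces fixed by $\gamma$ and $\theta_C$ is the angle of rotation about $C$. The pointwise stabiliser of each component of the preimage of $F$ is generated by a conjugate of $\mu$ that rotates by $\pm2\pi/n$. The Euler numbers of these components add up to $e|\Gamma|/n^2$. The trivial representation has signature $\sigma(Z)=0$, so
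\[
\sigma_V=\frac1{|\Gamma|}\sum_{\gamma\neq1}\big(\overline{\operatorname{tr}_V(\gamma)}-\dim V\big)\sign(\gamma,M)
=-\frac{2e}{n^2}\sum_j\sum_{l=1}^{n-1}\frac{\sin^2(\pi a_jl)}{\sin^2(\pi l/n)}.
\]
The inner sum equals $n^2a_j(1-a_j)$.
\end{proof}

\begin{proposition}\label{prop:Obstruction}
Assume that $Z$ is spin, that $\mu^2$ is central of order two in $\Gamma$, and that $\varphi^{-1}(\langle\mu^2\rangle)$ has finite abelianisation. Then
\[
h+4k+2>\tfrac58|e|.
\]
\end{proposition}
\begin{proof}
We may assume $e\neq0$. Let $\overline M\to Z$ be the branched cover with group $\Gamma/\langle\mu^2\rangle$, and let $\overline X\subset\overline M$ be the preimage of $X$. The branching index is two. The group $\pi_1(\overline X)=\varphi^{-1}(\langle\mu^2\rangle)$ surjects onto $\pi_1(\overline M)$, so $b_1(\overline M)=0$.

We show that $\overline M$ is spin. Pull the spin structure of $Z$ back to $\overline X$. Since the covering has the form $z\mapsto z^2$ on the normal discs to the branch locus, this spin structure extends over none of them. The boundary of each such disc projects to a conjugate of $m^{\pm2}$. Thus the class $u\in H^1(\overline X;\Z_2)$ given by $\varphi\colon\pi_1(\overline X)\to\langle\mu^2\rangle$ is non-zero on each of these boundaries. After twisting by $u$, the spin structure extends over every normal disc, and hence over $\overline M$.

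Write $2n$ for the order of $\Gamma/\langle\mu^2\rangle$. Applying Lemma~\ref{lem:Signature} to the regular representation of this group gives
\[
b_2(\overline M)=n(h+4k+2)-2,\qquad \sigma(\overline M)=-ne/2.
\]
By the theorems of Donaldson~\cite{Donaldson} and Furuta~\cite{Furuta}, a closed smooth spin $4$-manifold with $\sigma\neq0$ satisfies $b_2\geq\frac54|\sigma|+2$. Hence $n(h+4k+2)\geq\frac58n|e|+4$.
\end{proof}

\section{Hyperbolic forms over finite group rings}\label{sec:Algebra}

This section is purely algebraic. Fix a finite group $G$ and a normal subgroup $N$, and set $T:=G/N$. A simple module for $G$ over a field is called \emph{new} if $N$ acts non-trivially on it. Group rings carry the involution $g\mapsto g^{-1}$, and $U^*$ denotes the conjugate transpose of a matrix $U$.

Fix $k\geq1$ and an $r\times r$ matrix $Q$ over $\Z[G]$. Set
\[
A:=Q+Q^*,\qquad Q_0:=\begin{pmatrix}0&I_k\\0&0\end{pmatrix},\qquad H:=Q_0+Q_0^*.
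\]
For a $G$-module $V$, we write $A_V$ for the endomorphism of $V^r$ defined by $A$.

\begin{definition}
Let $R$ be a ring with involution that receives an involution-preserving map from $\Z[G]$. A \emph{frame} over $R$ is an $r\times2k$ matrix $U$ over $R$ with $U^*AU=H$. It is \emph{quadratic} if $U^*QU-Q_0=S-S^*$ for some matrix $S$ over $R$.
\end{definition}

\begin{proposition}\label{prop:Frame}
There is a frame over $\Z[G]$ provided that the following conditions hold.
\begin{enumerate}
\item[(i)] There is a frame $U_T$ over $\Z[T]$.
\item[(ii)] For every prime $p$ and every new simple $\overline{\F}_p[G]$-module $V$, we have $\rk A_V>2k\dim V$.
\item[(iii)] For every new irreducible unitary representation $V$, the hermitian matrix $A_V$ has at least $k\dim V$ eigenvalues of each sign, and $\rk A_V\geq2k\dim V+3$.
\end{enumerate}
\end{proposition}

We first solve the problem at each prime.

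\begin{lemma}\label{lem:Local}
If \textup{(i)} and \textup{(ii)} hold, then for every prime $p$ there is a frame over $\widehat\Z_p[G]$ that lifts $U_T$.
\end{lemma}
\begin{proof}
Set $R:=\widehat\Z_p[G]$. Let $J$ be its Jacobson radical and let $I$ be the kernel of $R\to\widehat\Z_p[T]$. Let $R_{new}$ be the product of those simple factors of $R/J$ in which $N$ has non-trivial image. The image of $I$ in $R/J$ is exactly $R_{new}$. Setting $\mathfrak a:=I\cap J$, the Chinese remainder theorem gives an isomorphism of rings with involution
\[
R/\mathfrak a\cong\widehat\Z_p[T]\times R_{new}.
\]
The frame $U_T$ is quadratic, because every skew-hermitian matrix over $\Z[T]$ has the form $S-S^*$.

Next we find a quadratic frame over $R_{new}$. Each simple factor is $\End_K(W)$ for a finite field $K$. Set $w:=\dim_KW$. Since $W\otimes_K\overline\F_p$ is a new simple module, (ii) gives $\rk_KA_W>2kw$. There are two cases.

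Suppose that the involution exchanges this factor with another. A frame over their product amounts to two independent $K$-linear maps $U_1,U_2$ with $U_2A_WU_1=H_W$. These exist because $\rk_KA_W\geq2kw$. Such a frame is automatically quadratic.

Suppose that the involution preserves the factor. It is then adjoint to a non-singular $\epsilon$-hermitian form $b$ on $W$, for some $\epsilon=\pm1$ and some possibly trivial involution of $K$. Extend $b$ to the powers of $W$ by orthogonal sum. The sesquilinear form $b(x,Qy)$ defines an $\epsilon$-quadratic form on $W^r$, whose associated $\epsilon$-hermitian form $b(x,Ay)$ has rank greater than $2kw$. Likewise, $b(x,Q_0y)$ defines the hyperbolic $\epsilon$-quadratic form on $W^{2k}$. A quadratic frame is precisely an isometric embedding of the latter form into the former. Over a finite field, every non-singular $\epsilon$-quadratic form of dimension at least three splits off a hyperbolic plane. Restricting to a complement of the radical of $b(x,Ay)$ and applying this fact $kw$ times gives the embedding.

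We have therefore found a matrix $U$ over $R$ that lifts $U_T$ and satisfies
\[
U^*QU=Q_0+E+(S-S^*),
\]
where $E$ has entries in $\mathfrak a$. Replace $U$ by $U(1-HE)$, which still lifts $U_T$. Modulo $\mathfrak a^2$ and matrices of the form $S-S^*$, the right hand side becomes
\[
Q_0+E-Q_0HE-E^*HQ_0\equiv Q_0+E-(Q_0+Q_0^*)HE=Q_0.
\]
So the new error term has entries in $\mathfrak a^2$. Some power of $\mathfrak a$ lies in $pR$, so iterating this step gives a sequence that converges to the required frame.
\end{proof}

To pass from local to global frames we use three theorems. Let $\mathbf G$ be a simply-connected semisimple group over $\Q$, and let $\A_f$ denote the finite adeles.
\begin{enumerate}
\item[(a)] A homogeneous space of $\mathbf G$ with connected semisimple geometric stabilisers has a rational point if it has points over $\R$ and over every $\Q_p$~\cite[Section 7]{Borovoi}.
\item[(b)] For every simply-connected semisimple group $\mathbf H$ over $\Q_p$, the Galois cohomology set $H^1(\Q_p,\mathbf H)$ is trivial~\cite[Theorem 6.4]{PR}.
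\item[(c)] If $\mathbf G(\R)$ has no compact simple factor, then $\mathbf G(\Q)$ is dense in $\mathbf G(\A_f)$~\cite[Theorem 7.12]{PR}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:Frame}]
Write $\Q[G]=\Q[T]\times D$, and let $\cX$ be the affine $\Q$-variety of frames over $D$. It has $\Q_p$-points by Lemma~\ref{lem:Local}. The algebra $D\otimes\R$ is a product of matrix algebras over $\R$, $\C$ and $\mathbb H$, each with the conjugate transpose involution. Hermitian forms over these are classified by their numbers of positive, negative and zero eigenvalues, so (iii) shows that $\cX$ has a real point.

\begin{claim}\label{claim:Dense}
The set $\cX(\Q)$ is dense in $\cX(\A_f)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:Dense}]
Since $D$ is semisimple, $(D^r,A)$ is the orthogonal sum of its radical and a non-singular hermitian module $P$. Thus $\cX$ is the product of an affine space with the variety $\cX'$ of isometric embeddings $(D^{2k},H)\to P$. It suffices to treat $\cX'$.

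Let $\mathbf G$ be the simply-connected cover of the derived subgroup of the identity component of the unitary group of $P$. Set $n_V:=\rk A_V$ and $n'_V:=n_V-2k\dim V$. Over $\C$, the group $\mathbf G$ has one factor for each new irreducible representation $V$, up to duality. This factor is $\mathrm{Spin}_{n_V}$, $\mathrm{Sp}_{n_V}$ or $\mathrm{SL}_{n_V}$, according as $V$ is orthogonal, symplectic or not self-dual. Since $n_V'\geq3$, Witt's theorem shows that $\mathbf G(\C)$ acts transitively on $\cX'(\C)$. The stabiliser is the corresponding product of the groups $\mathrm{Spin}_{n_V'}$, $\mathrm{Sp}_{n_V'}$ and $\mathrm{SL}_{n_V'}$, which is semisimple and simply-connected.

By (a), there is a point $x\in\cX'(\Q)$. By (b), $\mathbf G(\Q_p)$ acts transitively on $\cX'(\Q_p)$ for every $p$. Each non-empty open subset of $\cX'(\A_f)$ contains a point that agrees with $x$ at almost all primes, and so it meets the orbit $\mathbf G(\A_f)x$. The simple factors of $\mathbf G(\R)$ come from indefinite forms, by (iii), and are therefore non-compact. By (c), the open set meets $\mathbf G(\Q)x$.
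\end{proof}

Let $\mathcal O_p$ be the set of those $U\in\cX(\Q_p)$ for which $(U_T,U)$ has entries in $\widehat\Z_p[G]$. This set is open, and it is non-empty by Lemma~\ref{lem:Local}. If $p$ does not divide $|G|$, then $\widehat\Z_p[T]$ is a direct factor of $\widehat\Z_p[G]$, and $\mathcal O_p$ is the set of integral points for the order in $D$ given by the image of $\Z[G]$. Hence $\prod_p\mathcal O_p$ is a non-empty open subset of $\cX(\A_f)$. By Claim~\ref{claim:Dense} it contains a rational point $U$, and $(U_T,U)$ is a frame over $\Z[G]$.
\end{proof}

\section{Realising finite knot groups}\label{sec:Realisation}

This section shows how to enlarge a finite knot group without changing the genus or the Euler number. We fix the following data.
\begin{itemize}
\item A smooth surface $F_0\subset S^4$ of non-orientable genus $h\geq3$ and Euler number $e$, with finite knot group $T$. We write $\nu$ for its closed tubular neighbourhood, $X_0$ for its exterior, $Y:=\partial X_0$, and $\psi_0\colon\pi_1(Y)\to T$ for the map induced by inclusion.
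\item A finite group $G=N\rtimes T$ with $H_1(N)=H_2(N)=0$.
\item A homomorphism $\psi\colon\pi_1(Y)\to G$ that lifts $\psi_0$. We set $\mu:=\psi(m)$.
\end{itemize}
For a representation $V$ of $G$, set $\beta(V):=\dim H_2(G;V)$.

\begin{theorem}\label{thm:Realisation}
Assume that the following conditions hold.
\begin{enumerate}
\item The element $\mu$ normally generates $G$.
\item The class $\psi_*[Y]\in H_3(G)$ vanishes.
\item For every prime $p$ and every new simple $\overline\F_p[G]$-module $V$, we have
\[
h\,\rho(V)>\beta(V)+\beta(V^*).
\]
\end{enumerate}
Then there is a locally flat surface in $S^4$ of non-orientable genus $h$ and Euler number $e$, with knot group $G$ and meridian $\mu$.
\end{theorem}

We assume (1), (2) and (3) for the rest of the section. Note that (1) implies $\rho(V)\geq1$ for every non-trivial representation $V$.

\subsection{The stable exterior}

\begin{lemma}\label{lem:Stable}
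For some $k\geq1$, there is a smooth spin $4$-manifold $X$ with $\partial X=Y$ and $\pi_1(X)=G$ such that
\begin{itemize}
\item the inclusion of $Y$ induces $\psi$,
\item $\chi(X)=h+2k$ and $\sigma(X)=0$, and
\item the intersection form on $H_2(X;\Z[T])$ contains the hyperbolic form of rank $2k$.
\end{itemize}
\end{lemma}
\begin{proof}
Regard $BG\to BT$ as an inclusion. Its homotopy fibre $BN$ has no reduced homology in degrees at most two, so $H_i(BT,BG)=0$ for $i\leq3$. The Atiyah--Hirzebruch spectral sequence gives $\Omega_4^{\mathrm{Spin}}(BT,BG)\cong H_4(BT,BG)$. Since $G\to T$ splits, this group injects into $H_3(BG)$. The pair $(X_0,Y)$, with the maps given by $\psi_0$ and $\psi$, represents a relative bordism class whose image is $\psi_*[Y]=0$. Consequently $(Y,\psi)$ bounds a spin manifold $X$ over $BG$ such that $X\cup_Y-X_0$ is spin null-bordant over $BT$. After surgeries in the interior, we may assume that $X$ is connected and $\pi_1(X)=G$.

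Let $X'$ be the result of spin surgery on $l$ loops in $X$ that normally generate $N$. Then $\pi_1(X')=T$, and $X'$ is spin bordant to $X_0$ over $BT$ relative to $Y$. Kreck's stable classification~\cite[Theorem 2]{Kreck} gives a diffeomorphism
\[
X'\#a(S^2\times S^2)\cong X_0\#k(S^2\times S^2)
\]
for some $a$ and some $k\geq1$.

We compare the forms of $X$ and $X'$, using $\Z[T]$-coefficients. Since $H_1(X;\Z[T])=H_1(N)=0$, the surgery loops are null-homologous. The exact sequences of the surgery then show that the belt spheres span a free totally isotropic submodule $L\subset H_2(X';\Z[T])$, that they have algebraic duals, and that $L^\perp/L\cong H_2(X;\Z[T])$. The form of $X'$ is even, so it is the sum of the form of $X$ and $l$ hyperbolic planes.

It follows that $X\#(l+a)(S^2\times S^2)$ has the same $\Z[T]$-intersection form, Euler characteristic and signature as $X_0\#k(S^2\times S^2)$. Since $\chi(X_0)=h$ and $\sigma(X_0)=0$, this is the required manifold.
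\end{proof}

Fix such an $X$. Choose generators $x_1,\dots,x_r$ of the right $\Z[G]$-module $\pi_2(X)$, and let $A$ be their matrix of equivariant intersection numbers. Because $X$ is spin, the $x_i$ are represented by framed immersions. Hence $A=Q+Q^*$ for some $Q$. We now verify conditions (ii) and (iii) of Proposition~\ref{prop:Frame}.

\subsection{Ranks and signatures}

\begin{lemma}\label{lem:Modular}
If $V$ is a new simple $\overline\F_p[G]$-module, then $\rk A_V>2k\dim V$.
\end{lemma}
\begin{proof}
In this proof, homology and Betti numbers have coefficients in $V$ unless otherwise indicated. The rank of the intersection pairing $H_2(X;V^*)\times H_2(X;V)\to\overline\F_p$ equals that of $j\colon H_2(X)\to H_2(X,Y)$. Since $V$ is simple and non-trivial, $H_0(X)$ and $H_4(X,Y)\cong H^0(X)$ vanish. We obtain $b_2(X)\geq\chi(X)\dim V+b_3(X)$, and an exact sequence
\[
0\to H_3(Y)\to H_3(X)\to H_3(X,Y)\to H_2(Y)\to\ker j\to0.
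\]
Together with Poincar\'e duality in $Y$, these give
\[
\rk j\geq(h+2k)\dim V-\big(\dim H^1(Y)-\dim H^0(Y)\big).
\]
The meridian generates an infinite cyclic normal subgroup of $\pi_1(Y)$ with quotient $\pi_1(F_0)$. By inflation and restriction, $\dim H^1(Y)\leq\dim H^1(F_0;V^\mu)+\dim V^\mu$. Since $\pi_1(F_0)$ has $h$ generators, we also have
\[
\dim H^1(F_0;V^\mu)-\dim H^0(F_0;V^\mu)\leq(h-1)\dim V^\mu.
\]
As $H^0(Y)=H^0(F_0;V^\mu)$, it follows that $\dim H^1(Y)-\dim H^0(Y)\leq h\dim V^\mu$. Therefore $\rk j\geq2k\dim V+h\rho(V)$.

The Hopf sequence $\pi_2(X)\otimes_{\Z[G]}V\to H_2(X;V)\to H_2(G;V)\to0$ shows that the classes $x_i\otimes v$ span a subspace of codimension $\beta(V)$. The same holds for $V^*$. For $f\in V^*$, the intersection number of $x_i\otimes f$ with $x_{i'}\otimes v$ is $f(A_{ii'}v)$. Hence $\rk A_V\geq\rk j-\beta(V)-\beta(V^*)$, which exceeds $2k\dim V$ by (3).
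\end{proof}

\begin{lemma}\label{lem:Unitary}
If $V$ is a new irreducible unitary representation, then $A_V$ has at least $k\dim V$ eigenvalues of each sign, and $\rk A_V\geq2k\dim V+3$.
\end{lemma}
\begin{proof}
The closed smooth manifold $Z:=X\cup_Y\nu$ is simply-connected by (1), and it has $b_2(Z)=2k$ and $\sigma(Z)=0$. Let $M$ be its $G$-cover branched along $F_0$. It contains the universal cover $\widetilde X$ and is simply-connected. Set $c:=\dim V^\mu$ and $H_V:=\Hom_G(V,H_2(M;\C))$. Since $V$ is non-trivial and $|e|\leq2h$, Lemma~\ref{lem:Signature} gives
\[
\dim H_V=2k\dim V+h\rho(V)+2c,\qquad|\sigma_V|\leq\tfrac12|e|\rho(V)\leq h\rho(V).
\]
So the non-singular form on $H_V$ has at least $k\dim V+c$ eigenvalues of each sign.

Let $\widetilde F\subset M$ be the preimage of $F_0$. The image of $H_2(\widetilde X;\C)$ in $H_2(M;\C)$ is the kernel of the map to $H_2(M,\widetilde X;\C)\cong H^2(\widetilde F;\C)$. Give $F_0$ a cell structure with a single $2$-cell. Then $H^2(\widetilde F;\C)$ is a quotient of $\C[G/\langle\mu\rangle]$, in which $V$ has multiplicity $c$. Thus $H_2(\widetilde X;\C)$ contributes a subspace of $H_V$ of codimension at most $c$. On this subspace the form has at least $k\dim V$ eigenvalues of each sign, and its rank is at least $2k\dim V+h\rho(V)\geq2k\dim V+3$. Since the $x_i$ generate $H_2(\widetilde X)$, these are also bounds for $A_V$.
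\end{proof}

\subsection{Destabilising}

\begin{proof}[Proof of Theorem~\ref{thm:Realisation}]
The cokernel of $\pi_2(X)\to H_2(X;\Z[T])$ is $H_2(N)=0$. The hyperbolic form from Lemma~\ref{lem:Stable} therefore gives a frame over $\Z[T]$. By Lemmas~\ref{lem:Modular} and~\ref{lem:Unitary}, Proposition~\ref{prop:Frame} applies. So the intersection form on $\pi_2(X)$ contains the hyperbolic form of rank $2k$ over $\Z[G]$.

Finite groups are good, so the sphere embedding theorem~\cite{FQ} gives a homeomorphism $X\cong X_1\#k(S^2\times S^2)$; see~\cite[Theorem 2.3]{PRT} and~\cite[Proposition 2.1]{CG}. No further condition on self-intersections is needed, because $X$ is spin. The topological manifold $X_1$ has boundary $Y$, fundamental group $G$ and Euler characteristic $h$.

By (1), the manifold $X_1\cup_Y\nu$ is simply-connected. Its Euler characteristic is $h+(2-h)=2$, so it is homeomorphic to $S^4$~\cite{Freedman}. The zero section of $\nu$ is the required surface.
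\end{proof}

\section{Constructing non-smoothable surfaces}\label{sec:Proof}

\subsection{A wreath product}
We now choose the data for Theorem~\ref{thm:Realisation}. Let $B:=SL_2(\F_5)$ be the binary icosahedral group. It has $H_1(B)=H_2(B)=0$, it has a presentation with two generators and two relators, and it contains the quaternion group $\langle i,j\rangle$ of order $8$.

\begin{construction}\label{con:Wreath}
Let $(h,e)$ be admissible with $h\geq3$. Let $F_0$ be the connected sum of the spun $(3,5)$ torus knot with the unknotted surface of genus $h$ and Euler number $e$. Its knot group $T$ is the quotient of the group of the torus knot by the square of the meridian. This has $\pi_1(\Sigma(2,3,5))\cong B$ as a subgroup of index two, so $|T|=240$. The meridian is an involution $t\in T$. It is not central, since it normally generates $T$.

Set $N:=\prod_{x\in T}B_x$, where each $B_x$ is a copy of $B$, and set $G:=N\rtimes T$, where $T$ permutes the factors by left translation. The K\"unneth theorem gives $H_1(N)=H_2(N)=0$. The image of the diagonal map $\Delta\colon B\to N$ commutes with $T$. The circle bundle $Y$ has
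\begin{equation}\label{eq:Presentation}
\pi_1(Y)=\langle a_1,\dots,a_h,m\mid a_sma_s^{-1}=m^{-1},\ a_1^2\cdots a_h^2=m^e\rangle.
\end{equation}
Since $e\equiv2h\pmod4$, there is a homomorphism $\kappa\colon\pi_1(Y)\to B$ with $\kappa(m)=i$ and $\kappa(a_s)=j$ for all $s$. Define
\[
\psi(y):=\Delta(\kappa(y))\,\psi_0(y).
\]
Then $\mu=\Delta(i)t$, and $\mu^2=\Delta(-1)$ is central of order two. Neither $G$ nor $\mu$ depends on $(h,e)$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:Precise}]
We verify the three conditions of Theorem~\ref{thm:Realisation}.

(1) For $b\in B_x$, the commutator $[b,\mu]$ is the product of $b$ with an element of $B_{tx}$. Its commutator with $b'\in B_x$ is therefore $[b,b']$. Since $B$ is perfect, the normal closure of $\mu$ contains every $B_x$. It also surjects onto $T$.

(2) The map $\psi$ factors through $B\times T$, and $H_3(B\times T)=H_3(B)\oplus H_3(T)$. The second component of the class of $Y$ vanishes because $Y$ bounds $X_0$. The map $\Delta_*$ is the diagonal map into $H_3(N)=\bigoplus_xH_3(B_x)$, and the subgroups $B_x$ are all conjugate in $G$. Hence $H_3(B)\to H_3(G)$ is $240$ times the map induced by the inclusion of one factor. This is zero because $|B|=120$.

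(3) Let $V$ be a new simple $\overline\F_p[G]$-module. By Clifford's theorem, $V|_N$ is a sum of $T$-conjugates of a single tensor product $W=\bigotimes_xW_x$ of simple $B_x$-modules. Call the set of $x$ for which $W_x$ is non-trivial the \emph{support} of $W$, and let $c\geq1$ be its cardinality. Grouping the summands by support gives $V=\bigoplus_\Omega V_\Omega$. Here $\Omega$ runs over one $T$-orbit of $c$-element subsets of $T$, and $G$ permutes the $V_\Omega$ accordingly. The module $V^*$ has the same supports.

A non-trivial simple $B$-module has vanishing $H_0$. The K\"unneth theorem thus gives $H_n(N;V)=0$ for $n<c$. If $c\geq3$, then $\beta(V)=\beta(V^*)=0$ and we are done.

Suppose that $c\leq2$. The space $H_2(N;W)$ is $H_2(B;W_x)$ if the support is $\{x\}$, and it is $H_1(B;W_x)\otimes H_1(B;W_y)$ if the support is $\{x,y\}$. The presentation of $B$ gives $\dim H_2(N;V)\leq4\dim V$. The $T$-modules $H_n(N;V)$ are induced from the stabiliser of a support, which has order at most $c$. It follows that
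\[
\dim H_0(T;H_2(N;V))\leq\tfrac4{120}\dim V.
\]
The module $H_1(N;V)$ is free if $c=1$ and zero if $c=2$, so $H_1(T;H_1(N;V))=0$. The Lyndon--Hochschild--Serre spectral sequence now gives $\beta(V)\leq\frac1{30}\dim V$, and similarly for $V^*$.

It remains to bound $\rho(V)$. If $c=1$, then $t$ moves every support. If $c=2$, then $t$ preserves $\{gx,gy\}$ exactly when $g^{-1}tg=yx^{-1}$. As $t$ is not central, this holds for at most half of the elements $g\in T$. So in both cases $\mu$ moves at least half of the summands $V_\Omega$, which all have the same dimension. On an exchanged pair $V_\Omega\oplus V_{t\Omega}$, the rank of $1-\mu$ is at least $\dim V_\Omega$. Thus
\[
\rho(V)\geq\tfrac14\dim V>\tfrac1{15}\dim V\geq\beta(V)+\beta(V^*).\qedhere
\]
\end{proof}

\subsection{Forcing a large Euler number}
To prove Theorem~\ref{thm:Groups}, we must recover the meridian and a lower bound on $|e|$ from the knot group. We first add a factor that controls $e$.

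Let $\ell$ be an odd prime. By Linnik's theorem~\cite{Linnik}, there is a prime $q\equiv1\pmod\ell$ with $\log q=O(\log\ell)$. The group $L:=SL_3(\F_q)$ is quasisimple and has $H_2(L)=0$~\cite{Steinberg}. Choose $\zeta\in\F_q^\times$ of order $\ell$, and set
\[
\delta:=\begin{pmatrix}\zeta&0&0\\0&1&0\\0&0&\zeta^{-1}\end{pmatrix},\qquad
w:=-\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
These generate a dihedral subgroup of $L$ of order $2\ell$. With $G$ and $\mu$ as in Construction~\ref{con:Wreath}, set $G_1:=L\times G$ and $\mu_1:=(\delta,\mu)$. The element $\mu_1$ has order $4\ell$.

\begin{lemma}\label{lem:F1}
If $\ell$ is sufficiently large, then there is a locally flat surface $F_1\subset S^4$ of non-orientable genus $\ell^2$, with knot group $G_1$ and meridian $\mu_1$.
\end{lemma}
\begin{proof}
Take $(h,e)=(\ell^2,2\ell^2)$ in Construction~\ref{con:Wreath}. Using~\eqref{eq:Presentation}, define $\kappa_1\colon\pi_1(Y)\to L$ by $m\mapsto\delta$ and $a_s\mapsto w$. We apply Theorem~\ref{thm:Realisation} to $G_1=(L\times N)\rtimes T$ and the homomorphism $(\kappa_1,\psi)$.

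(1) The normal closure of $\mu_1$ contains $[L,\delta]=L$ and surjects onto $G$.

(2) Since $H_3(G_1)=H_3(L)\oplus H_3(G)$, we need only show that $(\kappa_1)_*[Y]=0$. As $\ell^2$ divides $e$, the map $\kappa_1$ factors through the dihedral groups
\[
\Z_{\ell^2}\rtimes\Z_2\to\Z_\ell\rtimes\Z_2.
\]
The $2$-primary part of the class of $Y$ in $H_3(\Z_{\ell^2}\rtimes\Z_2)$ is detected in $H_3(\Z_2)$. It vanishes because $Y\to B\Z_2$ factors through the surface $F_0$. The odd part comes from $H_3(\Z_{\ell^2})$, and the map $H_3(\Z_{\ell^2})\to H_3(\Z_\ell)$ is zero. Indeed, the dual map on $H^4(-;\Z)$ is multiplication by $\ell^2$.

(3) Set $n:=\log_2|G_1|$, so that $n=O(\log\ell)$. The group $G_1$ is generated by at most $n$ conjugates of $\mu_1$. A new simple module $V$ has no invariant vectors, so $\rho(V)\geq\frac1n\dim V$. A Sylow $p$-subgroup of $G_1$ has a power-commutator presentation with at most $n^2$ relators, and its homology surjects onto $H_2(G_1;V)$. Hence $\beta(V)$ and $\beta(V^*)$ are at most $n^2\dim V$. The condition holds as soon as $\ell^2>2n^3$.
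\end{proof}

\begin{lemma}\label{lem:Divisible}
Let $F'\subset S^4$ be a smooth non-orientable surface whose knot group surjects onto $L$, with the meridian sent to a generator of $\langle\delta\rangle$. Then $\ell^2$ divides the Euler number $e'$ of $F'$.
\end{lemma}
\begin{proof}
Say the meridian is sent to $\delta^a$. A character $\theta$ of $\F_q^\times$ defines a character of the stabiliser of a line in $\F_q^3$. Let $V_\theta$ be the induced representation of $L$, and choose $\theta$ with $\theta(\zeta^a)=\exp(2\pi i/\ell)$. The element $\delta^a$ fixes three lines and permutes the others in cycles of length $\ell$. Its eigenvalues on $V_\theta$ are therefore those on $V_1$, except that two eigenvalues $1$ are replaced by $\exp(\pm2\pi i/\ell)$. Lemma~\ref{lem:Signature} gives
\[
\sigma_{V_1}-\sigma_{V_\theta}=4e'(\ell-1)/\ell^2,
\]
and the left hand side is an integer.
\end{proof}

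\subsection{Recovering the meridian}
We use a smooth torus $\Sigma\subset S^4$ with knot group $A_5\times\Z$ and meridian $(\tau,1)$, where $\tau$ is an involution. It is obtained as follows. By Zeeman's theorem~\cite{Zeeman}, the $2$-twist spin of the $(3,5)$ torus knot has group $B\rtimes\Z$, where the meridian acts through the covering involution of $\Sigma(2,3,5)$. That involution belongs to a circle action, so it induces an inner automorphism of order two. The group is thus $B\times\Z$, with meridian $(i,1)$. Attaching an orientable tube along $j$ imposes the relation that $j$ commutes with the meridian~\cite{Boyle}. This kills exactly the element $-1\in B$.

Set $C:=\langle\mu_1\rangle$. By the Seifert--van Kampen theorem, $F_1\#\Sigma\#\Sigma\#\Sigma$ has knot group
\[
\pi:=G_1*_CP_1*_CP_2*_CP_3.
\]
Here each $P_s$ is $A_5\times C$, and $C$ is embedded in it by $\mu_1\mapsto(\tau,\mu_1)$. Killing the three copies of $A_5$ gives a retraction $\pi\to G_1$.

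\begin{lemma}\label{lem:Meridian}
If a smooth non-orientable surface $F'\subset S^4$ has knot group $\pi$, then its meridian $m'$ is conjugate to a generator of $C$.
\end{lemma}
\begin{proof}
We use the standard fact that rim tori generate the second homology of a knot group; compare~\cite{Simon}. Explicitly, let $Y'$ be the boundary of the exterior of $F'$. The Mayer--Vietoris and Hopf sequences show that $H_2(Y')\to H_2(\pi)$ is onto. The Gysin sequence shows that $H_2(Y')$ is generated by the tori lying over orientation-preserving loops in $F'$. Writing $\mathcal Z$ for the centraliser of $m'$, the homomorphism $\mathcal Z\to H_2(\pi)$ that sends $z$ to the class of the torus $m'\wedge z$ is therefore onto.

Since $H_2(C)=0$, the group $H_2(G_1)\oplus\bigoplus_sH_2(P_s)$ injects into $H_2(\pi)$, and $H_2(P_s)\cong\Z_2$. So $H_2(\pi)$ cannot be generated by two elements, and it is not the image of the second homology of a single vertex group.

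Now let $\pi$ act on its Bass--Serre tree. Suppose that $m'$ is hyperbolic. Then $\mathcal Z$ acts on the axis of $m'$ by translations, with kernel contained in a cyclic edge group. So $\mathcal Z$ is generated by two elements, which is impossible. Suppose next that $m'$ fixes exactly one vertex. Then $\mathcal Z$ lies in the stabiliser of that vertex, which is again impossible. Hence $m'$ fixes an edge and is conjugate to some $\mu_1^a$. This element normally generates $G_1$, which surjects onto both $\Z_2$ and $L$. It follows that $a$ is prime to $2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Groups}]
We may assume that $\varepsilon<1$. For large odd $h$, the prime number theorem provides a prime $\ell$ with $(1-\frac\varepsilon2)h\leq\ell^2\leq h-6$. Apply internal stabilisations to $F_1\#\Sigma\#\Sigma\#\Sigma$ until its non-orientable genus is $h$. The resulting locally flat surface has knot group $\pi$.

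Let $F'\subset S^4$ be a smooth surface with knot group $\pi$, odd non-orientable genus $h'$ and Euler number $e'$. By Lemma~\ref{lem:Meridian}, we may take its meridian to be a generator of $C$. Lemma~\ref{lem:Divisible} shows that $\ell^2$ divides $e'$. Since $h'$ is odd, we have $e'\equiv2\pmod4$. Hence $|e'|\geq2\ell^2$.

The composite $\varphi\colon\pi\to G_1\to G$ sends the meridian to $\mu^{\pm1}$. The subgroup $\varphi^{-1}(\langle\mu^2\rangle)$ has finite index in $\pi$, and it is generated by $L\times\langle\mu^2\rangle$ together with the conjugates of the three copies of $A_5$. Its abelianisation is therefore finite. Proposition~\ref{prop:Obstruction} now gives
\[
h'>\tfrac58|e'|-2\geq\tfrac54\ell^2-2\geq\big(\tfrac54-\tfrac58\varepsilon\big)h-2.
\]
For large $h$, the right hand side is at least $(\frac54-\varepsilon)h$.
\end{proof}

\end{document}
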